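\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{CP}^1}
\newcommand{\cL}{\mathcal{L}i}
\newcommand{\Sch}{\mathbb{S}_*^{3,1}A}

\title{A short proof of Rudenko's theorem on the weight four polylogarithm in one variable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Rudenko described by an exact sequence all functional equations for the weight four polylogarithm with arguments in $\C(t)$. The difficult step is a five-term relation in a certain cokernel.

We observe that the five-term element is symmetric in one pair of points and antisymmetric in an overlapping pair, and is therefore zero. This gives a short proof of the whole theorem.
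\end{abstract}
\parskip 9pt

\section{Introduction.}

\begin{definition}
Let $Li_n(z)=\sum_{k\geq1}z^k/k^n$, continued analytically, and let $\ell=\log|z|$. Zagier's polylogarithms of weights two, three and four are
\begin{align*}
\cL_2(z)&=\Im\bigl(Li_2(z)-\ell\, Li_1(z)\bigr),\\
\cL_3(z)&=\Re\bigl(Li_3(z)-\ell\, Li_2(z)+\tfrac13\ell^2 Li_1(z)\bigr),\\
\cL_4(z)&=\Im\bigl(Li_4(z)-\ell\, Li_3(z)+\tfrac13\ell^2 Li_2(z)\bigr).
\end{align*}
\end{definition}

By \cite{Z}, these formulas define continuous functions on $\PP$, which vanish at $0$ and $\infty$. Let $\Q[\C(t)]$ be the vector space with basis $[f]$, $f\in\C(t)$. For $X=\sum n_i[f_i]$ we write $\cL_n(X)$ for the function $\sum n_i\cL_n(f_i(t))$.

\begin{definition}
The space of functional equations $\mathcal{A}_4\subset\Q[\C(t)]$ consists of all $X$ for which $\cL_4(X)$ is constant.
\end{definition}

We follow the notation of \cite{R}. Let $A$ be the space of divisors of degree zero on $\PP$ with rational coefficients. Put $[a]=(a)-(\infty)$, so that $[\infty]=0$ and the elements $[a]$, $a\in\C$, form a basis of $A$. If $\psi_p(f)$ is the order of $f$ at $p$, the divisor of $f$ is $(f)=\sum_{p\in\C}\psi_p(f)[p]$. Identify $Sym^4A$ with the span of the tensors $u^3\otimes u$, and put
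$$
\Sch=\frac{Sym^3A\otimes A}{Sym^4A},\qquad J_4[f]=(f)^3\otimes(1-f)\in\Sch,
$$
with $J_4[f]=0$ for constant $f$. The first half of Rudenko's description is a criterion.

\begin{theorem}[Rudenko]\label{kernel}
The kernel of $J_4\colon\Q[\C(t)]\longrightarrow\Sch$ is $\mathcal{A}_4$.
\end{theorem}

The second half involves the cross-ratio $r(a,b,c,d)=\frac{(a-b)(c-d)}{(c-b)(a-d)}$ and the $\Q$-vector space $B_2(\C)$. This space has generators $\{z\}_2$, $z\in\PP$, and relations $\{0\}_2=\{1\}_2=\{\infty\}_2=0$ and
$$
\sum_{i=0}^4(-1)^i\{r(x_0,\dots,\hat{x}_i,\dots,x_4)\}_2=0
$$
for distinct $x_0,\dots,x_4\in\PP$. The symbol $\{r(a,b,c,d)\}_2$ is read as zero when two of the points coincide. Here is the main theorem of \cite{R}, numbered 1.6 there.

\begin{theorem}[Rudenko]\label{main}
The formula
$$
K_4([x_1][x_2][x_3]\otimes[y])=\sum_{\sigma\in S_3}[x_{\sigma(1)}]\wedge[x_{\sigma(2)}]\otimes\{r(x_{\sigma(1)},y,x_{\sigma(3)},\infty)\}_2
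$$
defines a map which fits into an exact sequence
$$
0\longrightarrow\mathcal{A}_4\longrightarrow\Q[\C(t)]\stackrel{J_4}{\longrightarrow}\Sch\stackrel{K_4}{\longrightarrow}(A\wedge A)\otimes B_2(\C)\longrightarrow0.
$$
\end{theorem}

Our proof also gives \cite[Corollary 1.7]{R}, with a smaller class of quadratic functions.

\begin{corollary}\label{cor}
For every $f\in\C(t)$ the function $\cL_4(f)$ is, up to an additive constant, a $\Q$-linear combination of functions $\cL_4(q)$, where each $q\in\C(t)$ either has degree one, or has degree two and a pole at $\infty$.
\end{corollary}

Besides the properties of $\cL_n$ stated above, we quote only the linear independence of iterated integrals and the classical identities in $B_2(\C)$ on which \cite{R} also relies. They are stated where they are used.

\section{Examples and motivation.}

The difficulty in theorem \ref{main} is to prove a five-term relation in the cokernel of $J_4$. In \cite[Lemmas 4.4--4.6]{R} this is done with a configuration of fifteen auxiliary points, three families of quadratic functions, and an identity between four sums over the group $S_4$. A closely related statement in several variables is Gangl's formula \cite{Ga}, which has 122 terms and was found by computer. Goncharov and Rudenko \cite{GR} deduced it from a relation on seven points, and Charlton \cite{C} revisited that deduction. We use none of these results.

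The idea of our proof can be seen in an example. The double transpositions of the points $\infty,0,1,c$ are induced by the projective involutions
$$
t\mapsto\frac{c}{t},\qquad t\mapsto\frac{t-c}{t-1},\qquad t\mapsto\frac{c(t-1)}{t-c}.
$$
With the identity they form a Klein four-group $V$. The five-term relation for the points $\infty,0,1,c,d$ can be written as a sum over an orbit:
$$
\{c\}_2-\sum_{g\in V}\{gd\}_2=0.
$$
The usual form of the five-term element is antisymmetric in $c$ and $d$. The orbit, on the other hand, does not depend on the order of the first four points, and in weight four this makes the element symmetric in the third and fourth points. A function which is symmetric in one pair of variables and antisymmetric in an overlapping pair vanishes. This last fact is the classical braid lemma, familiar from the uniqueness of the Levi-Civita connection. Symmetries are also played against each other in \cite{C}.

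Much of the frame of the proof comes from \cite{R}. This includes the plan of inverting $K_4$, the operators $D_p$ and the two identities in lemma \ref{log}, and the arguments for lemmas \ref{complex}, \ref{span} and \ref{two}. The relations of lemma \ref{rel} occur there case by case, and so does the sum over an orbit. The new point is the symmetry argument in lemma \ref{five}, which makes the configuration and the central identity \cite[Lemmas 4.4 and 4.5]{R} unnecessary. We also prove theorem \ref{kernel} directly by standard methods. In \cite{R} it is deduced, in all weights, from theorems of Zagier and Goncharov.

\section{Proof of theorem \ref{kernel}.}

Constant functions lie both in $\mathcal{A}_4$ and in the kernel of $J_4$. So we fix nonconstant $f_1,\dots,f_m$ and consider combinations $X=\sum n_i[f_i]$, allowing real coefficients. Let $\Sigma\subset\C$ be the finite set of points where some $f_i$ equals $0$, $1$ or $\infty$. In this section $k,l,p,q$ run over $\Sigma$.

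Let each of $\alpha,\beta$ be one of the maps $\psi_p$, or a map $f\mapsto\log|f(s)|$ with $s\in\C\setminus\Sigma$. We extend by linearity the formulas
$$
D_\alpha[f]=\alpha(f)[f],\qquad(\alpha\wedge\beta)[f]=\alpha(f)\beta(1-f)-\beta(f)\alpha(1-f),
$$
and write $D_p$ for $D_{\psi_p}$. Let $N_2$ be the common kernel of all $\psi_p\wedge\psi_q$. For $n=3,4$ let $N_n$ consist of those $X$ for which $D_pX\in N_{n-1}$ for all $p$.

Closed polynomial $1$-forms are exact, so the map $u^3\otimes v\mapsto u^2\otimes(u\wedge v)$ embeds $\Sch$ in $Sym^2A\otimes(A\wedge A)$. Thus, for rational $X$, the equation $J_4X=0$ means that all the numbers $(\psi_p\wedge\psi_q)(D_kD_lX)$ vanish, that is, $X\in N_4$. Theorem \ref{kernel} therefore follows from lemmas \ref{if} and \ref{onlyif} below.

\begin{lemma}\label{log}
Let $s\in\C\setminus\Sigma$ and $\alpha(f)=\log|f(s)|$. Then $\alpha\wedge\psi_p$ vanishes on $N_2$, and $D_\alpha N_n\subset N_{n-1}$ for $n=3,4$.
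\end{lemma}
\begin{proof}
The function $g=f^{\psi_p(1-f)}(1-f)^{-\psi_p(f)}$ equals $\pm1$ at $p$. Factoring it, we get
$$
(\alpha\wedge\psi_p)[f]=\log\left|\frac{g(s)}{g(p)}\right|=\sum_{q\neq p}\log\left|\frac{s-q}{p-q}\right|\,(\psi_q\wedge\psi_p)[f],
$$
which proves the first claim. The case $n=3$ of the second follows from the identity
$$
(\psi_p\wedge\psi_q)(D_\alpha X)=(\alpha\wedge\psi_q)(D_pX)-(\alpha\wedge\psi_p)(D_qX).
$$
It implies the case $n=4$, since $D_\alpha$ commutes with $D_p$.
\end{proof}

\begin{lemma}\label{if}
If $n=2,3,4$ and $X\in N_n$, then $\cL_n(X)$ is constant.
\end{lemma}
\begin{proof}
Differentiation of the definitions gives
\begin{align*}
d\cL_2(z)&=\ell\,d\arg(1-z)-\log|1-z|\,d\arg z,\\
d\cL_3(z)&=-\cL_2(z)\,d\arg z-\tfrac13\ell\,\bigl(\ell\,d\log|1-z|-\log|1-z|\,d\ell\bigr),\\
d\cL_4(z)&=\cL_3(z)\,d\arg z-\tfrac13\ell\,\cL_2(z)\,d\ell.
\end{align*}
Put $\theta_p=d\arg(t-p)$ and $\rho_p=d\log|t-p|$, and take $s$ and $\alpha$ as in lemma \ref{log}. At the point $t=s$ we obtain
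\begin{align*}
d\cL_2(X)&=\textstyle\sum_p(\alpha\wedge\psi_p)(X)\,\theta_p,\\
d\cL_3(X)&=\textstyle-\sum_p\cL_2(D_pX)\,\theta_p-\frac13\sum_p(\alpha\wedge\psi_p)(D_\alpha X)\,\rho_p,\\
d\cL_4(X)&=\textstyle\sum_p\cL_3(D_pX)\,\theta_p-\frac13\sum_p\cL_2(D_pD_\alpha X)\,\rho_p.
\end{align*}
If a function of the form $\cL_j(D_pY)$ is constant, it is zero, because all its arguments equal $0$ or $\infty$ at $t=p$. Hence lemma \ref{log} shows, successively for $n=2,3,4$, that all terms of $d\cL_n(X)$ vanish when $X\in N_n$.
\end{proof}

For the converse we use Chen's theorem: the iterated integrals from a fixed point $s\notin\Sigma$ to $t$ of the words in the forms $dt/(t-p)$, including the empty word, are linearly independent over $\C$ as germs at $s$, and they multiply by the shuffle product (\cite{Ch}; see also \cite[Lemma 3.3.5]{P}).

\begin{lemma}\label{onlyif}
If $\cL_4(X)$ is constant, then $X\in N_4$.
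\end{lemma}
\begin{proof}
Expand $\cL_4(X)$ in powers of $t-s$ and $\overline{t-s}$, and set the second variable equal to zero. The result is still constant. This operation replaces antiholomorphic functions by constants, so it turns $2\sqrt{-1}\,\cL_4(f)$ into
$$
Li_4(f)-\tfrac12\log f\;Li_3(f)+\tfrac1{12}\log^2f\;Li_2(f)
$$
plus iterated integrals of length at most three. Put $u=d\log f$ and $v=-d\log(1-f)$. Up to shorter words, $\log f$ is the integral of $u$, and $Li_n(f)$ is the integral of the word $vu\dots u$ of length $n$. So the part of length four is
$$
vuuu-\tfrac12(uvuu+3vuuu)+\tfrac16(uuvu+2uvuu+3vuuu)=\tfrac16\,u(uv-vu)u.
$$
After summing over $X$, the word with poles $k,p,q,l$ has coefficient $-\frac16(\psi_p\wedge\psi_q)(D_kD_lX)$. By Chen's theorem this number is zero.
\end{proof}

\section{Proof of theorem \ref{main}.}

By theorem \ref{kernel}, it is enough to identify the cokernel of $J_4$. We use two facts about $B_2(\C)$, proved in \cite[Lemma 5.11 and Theorem 5.14]{DS}. The symbol $\{r(a,b,c,d)\}_2$ is alternating in the four points, and for nonconstant $f\in\C(t)$ and $a\in\C$ one has Rogers' identity
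\begin{equation}\label{rogers}
\sum_{x,y\in\C}\psi_x(f)\psi_y(1-f)\{r(a,y,x,\infty)\}_2=\{f(\infty)\}_2-\{f(a)\}_2.
\end{equation}

\begin{lemma}\label{complex}
The map $K_4$ is well defined on $\Sch$, and $K_4\circ J_4=0$.
\end{lemma}
\begin{proof}
For $u=\sum u_x[x]$ and $v=\sum v_y[y]$ we have
$$
K_4(u^3\otimes v)=6\sum_{a\in\C}u_a\,[a]\wedge u\otimes\sum_{x,y\in\C}u_xv_y\{r(a,y,x,\infty)\}_2.
$$
If $v=u$, the inner sum vanishes by alternation, so $K_4$ kills $Sym^4A$. If $u=(f)$, $v=(1-f)$ and $u_a\neq0$, then $f(a)$ is $0$ or $\infty$, and the inner sum is $\{f(\infty)\}_2$ by (\ref{rogers}). The total is $6\,u\wedge u\otimes\{f(\infty)\}_2=0$.
\end{proof}

Let $Q\subset\Sch$ be the span of the elements $J_4[q]$ with $q$ as in corollary \ref{cor}. From now on we compute in the quotient $C=\Sch/Q$. Projective transformations act on $A$ by moving divisors.

\begin{lemma}\label{rel}
For all $a,b\in\PP$ and $w\in A$,
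\begin{equation}\label{lin}
\begin{gathered}
{[a]^3}\otimes w=0,\qquad[a]^2[b]\otimes w=[a][b]^2\otimes w,\\
{[a]^2}[b]\otimes[a]=[a]^2[b]\otimes[b]=0.
\end{gathered}
\end{equation}
If $a,b\in\C$ and $\iota$ is a projective involution with $\iota a=b$ and $\iota\infty=c$, then
\begin{equation}\label{quad}
[a]^2[b]\otimes w=[a][b][c]\otimes w\quad\text{for all $\iota$-invariant }w\in A.
\end{equation}
The cases $a=b$ and $c=\infty$ are allowed.
\end{lemma}
\begin{proof}
We first show that $([a]-[b])^3\otimes w=0$. We may take $a\neq b$ and $w=[y]-[b]$ with $y\neq b$, since these divisors span $A$. For $y=a$ the tensor lies in $Sym^4A$. Otherwise it is $J_4[q]$, where $q$ has degree one and sends $a,y,b$ to $0,1,\infty$. Taking $b=\infty$ gives the first relation in (\ref{lin}), and expanding the cube gives the second. The others follow, because $3[a]^2[b]\otimes[a]+[a]^3\otimes[b]\in Sym^4A$.

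Next, let $q$ be the quotient map $\PP\to\PP/\iota\cong\PP$, normalized so that $q(a)=0$ and $q(\infty)=\infty$. It has degree two and divisor $u=[a]+[b]-[c]$. The invariant divisors are spanned by the elements $w=[y]+[\iota y]-[c]$. If $q(y)$ is $0$ or $\infty$, then $w$ is $u$ or $0$. Otherwise $u^3\otimes w=J_4[q/q(y)]$. In every case $u^3\otimes w=0$ in $C$. This gives (\ref{quad}), since
\begin{align*}
u^3={}&6\bigl([a]^2[b]-[a][b][c]\bigr)\\
&+([a]-[b])^3+([a]-[c])^3+([b]-[c])^3-[a]^3+[b]^3+[c]^3.\qedhere
\end{align*}
\end{proof}

Let $a,b,c\in\C$ be distinct. The permutations $(\infty\,a)(b\,c)$, $(\infty\,b)(a\,c)$ and $(\infty\,c)(a\,b)$ preserve the cross-ratio, so they are induced by projective involutions $\iota_a,\iota_b,\iota_c$, and $\iota_a\iota_b=\iota_c$. The group $V=\{1,\iota_a,\iota_b,\iota_c\}$ depends only on the set $\{a,b,c\}$.

\begin{lemma}\label{span}
The elements $[a]^2[b]\otimes[y]$ with $a,b,y\in\C$ and $a\neq b$ span $C$.
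\end{lemma}
\begin{proof}
Let $C'$ be their span. As $[a]^3\otimes w=0$, it is enough to prove that for distinct $a,b,c\in\C$ the map $\phi\colon A\to C/C'$, $w\mapsto[a][b][c]\otimes w$, is zero. Let $\iota$ be any of the three involutions in $V$. Relation (\ref{quad}) for $w+\iota w$, with the letters $a,b,c$ suitably permuted, gives $\phi\circ\iota=-\phi$. Hence $\phi=\phi\circ\iota_a\iota_b=\phi\circ\iota_c=-\phi$.
\end{proof}

For distinct $a,b\in\C$, the function $z=r(\infty,a,b,y)=\frac{b-y}{b-a}$ of $y$ is a coordinate on $\PP$, equal to $1,0,\infty$ at $a,b,\infty$. Define $\lambda_{ab}\colon\PP\to C$ by
$$
\lambda_{ab}\bigl(r(\infty,a,b,y)\bigr)=[a]^2[b]\otimes[y].
$$
It vanishes at $0$, $1$ and $\infty$, by (\ref{lin}) and because $[\infty]=0$.

\begin{lemma}\label{two}
We have $\lambda_{ba}(z)=\lambda_{ab}(1-z)=\lambda_{ab}(1/z)=-\lambda_{ab}(z)$.
\end{lemma}
\begin{proof}
The first equality follows from (\ref{lin}). The involution $z\mapsto1-z$ exchanges $a$ with $b$ and fixes $\infty$, so for it (\ref{quad}) gives $[a]^2[b]\otimes([y]+[\iota y])=0$. The involution $z\mapsto1/z$ fixes $a$ and exchanges $\infty$ with $b$. For it (\ref{quad}), applied to the triple $a,a,b$, gives $[a]^2[b]\otimes w=[a]^3\otimes w=0$ with $w=[y]+[\iota y]-[b]$.
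\end{proof}

The transpositions $(13)$, $(24)$ and $(23)$ generate $S_4$ and change $r$ into $1/r$, $1/r$ and $1-r$. So the projectively invariant symbol
$$
\langle x_1,x_2,x_3,x_4\rangle_{ab}=\lambda_{ab}\bigl(r(x_1,x_2,x_3,x_4)\bigr)
$$
is alternating in the four distinct points $x_i$. We come to the main step.

\begin{lemma}\label{five}
The map $\lambda_{ab}$ satisfies the five-term relation.
\end{lemma}
\begin{proof}
Any five distinct points are projectively equivalent to $\infty,a,b,c,d$ for some $c,d$. Keep $a$ fixed, let $b,c,d$ be any distinct points of $\C\setminus\{a\}$, and consider the five-term element
\begin{align*}
\Phi(b,c,d)={}&\langle a,b,c,d\rangle_{ab}-\langle\infty,b,c,d\rangle_{ab}+\langle\infty,a,c,d\rangle_{ab}\\
&-\langle\infty,a,b,d\rangle_{ab}+\langle\infty,a,b,c\rangle_{ab}.
\end{align*}
Since the symbol is alternating, $\Phi$ is antisymmetric in $c$ and $d$.

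For $g\in V$ we have $[a]^2[b]\otimes[gd]=\langle\infty,a,b,gd\rangle_{ab}=\langle g\infty,ga,gb,d\rangle_{ab}$. Explicitly,
\begin{align*}
[a]^2[b]\otimes[\iota_ad]&=\langle a,\infty,c,d\rangle_{ab}=-\langle\infty,a,c,d\rangle_{ab},\\
[a]^2[b]\otimes[\iota_bd]&=\langle b,c,\infty,d\rangle_{ab}=\langle\infty,b,c,d\rangle_{ab},\\
[a]^2[b]\otimes[\iota_cd]&=\langle c,b,a,d\rangle_{ab}=-\langle a,b,c,d\rangle_{ab}.
\end{align*}
Adding the term $[a]^2[b]\otimes([a]+[b])$, which is zero by (\ref{lin}), we get
$$
\Phi(b,c,d)=[a]^2[b]\otimes W,\qquad W=[a]+[b]+[c]-\sum_{g\in V}[gd].
$$
The divisor $W$ equals $\sum_{g\in V}\bigl((g\infty)-(gd)\bigr)$, so it is $V$-invariant. Now (\ref{quad}) gives
$$
\Phi(b,c,d)=[a][b][c]\otimes W.
$$
Neither factor depends on the order of $a,b,c$, so $\Phi$ is symmetric in $b$ and $c$.

It follows that $\Phi(b,c,d)=\Phi(c,b,d)=-\Phi(c,d,b)$. Applying this cyclic shift three times, we find $\Phi=-\Phi$.
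\end{proof}

We can now finish the proof of theorem \ref{main} and corollary \ref{cor}.

\begin{proof}
By lemmas \ref{two} and \ref{five} there is a linear map
$$
L_4\colon(A\wedge A)\otimes B_2(\C)\longrightarrow C,\qquad[a]\wedge[b]\otimes\{z\}_2\longmapsto\tfrac12\lambda_{ab}(z).
$$
It is surjective by lemma \ref{span}. By lemma \ref{complex} the map $K_4$ is defined on $C$, and
\begin{align*}
K_4([a]^2[b]\otimes[y])&=2\,[b]\wedge[a]\otimes\{r(b,y,a,\infty)\}_2\\
&=2\,[a]\wedge[b]\otimes\{r(\infty,a,b,y)\}_2.
\end{align*}
Thus $K_4\circ L_4=id$, and the two maps are mutually inverse isomorphisms. So $K_4$, as a map on $\Sch$, is surjective with kernel $Q$. Since $Q\subset Im\,J_4\subset Ker\,K_4$, these three spaces coincide. Together with theorem \ref{kernel}, the equality $Im\,J_4=Ker\,K_4$ proves theorem \ref{main}, and the equality $Im\,J_4=Q$ proves corollary \ref{cor}.
\end{proof}

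\end{document}
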